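\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\textbf{Aharonov--Casher theorems with APS boundary condition\\[2pt] for holes of arbitrary shape}\par}
\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We count the zero modes of the magnetic Dirac operator with Atiyah--Patodi--Singer boundary condition on surfaces with finitely many holes. For smooth holes of any shape in the plane, or in a sphere with any metric, the Aharonov--Casher formula holds and all zero modes have the same chirality. This solves a problem of Fialov\'a, who treated round holes. In genus $g$ the fluxes force a definite chirality exactly when the index has absolute value at least $g$, and we find all possible numbers of zero modes. In the plane we also treat arbitrary rectifiable holes.
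\end{abstract}

\noindent\textbf{key words:} Dirac operator, APS boundary condition, zero modes, conformal welding

\tableofcontents

\section*{Notation}
\begin{tabular}{ll}
$\D$, $\T$ & Open unit disc and unit circle\\
$M^\circ$ & Interior of $M$\\
$\floor{y}$ & Largest integer \emph{strictly} below $y$\\
$n_+$, $n_-$ & Dimensions of the spaces of spin up and spin down zero modes\\
$H^q$ & Hardy class, on $\D$ or on a collar $1<|\xi|<t$ of $\T$\\
$*dh$ & The one-form $\p_xh\,dy-\p_yh\,dx$\\
$C$ & A constant that may change from line to line
\end{tabular}

\section{Introduction}

Aharonov and Casher (AC) \cite{AC} showed that a compactly supported magnetic field of flux $\Phi\ne0$ in the plane produces $\floor{|\Phi|/2\pi}$ zero modes of the Dirac operator, all of one chirality. Fialov\'a \cite{Fi} proved such theorems for a plane, a disc and a round sphere with circular holes, under the Atiyah--Patodi--Singer (APS) boundary condition. She left open whether the chirality remains definite for holes of other shapes.

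We prove that it does, for the plane in Thm.~\ref{thm:plane} and for every compact surface of genus zero in Thm.~\ref{thm:compact}. The field may reach the boundary and need not have compact support. We then ask how far the two remaining hypotheses, genus zero and smoothness, can be relaxed. Thm.~\ref{thm:genus} describes exactly when and by how much the AC formula fails in positive genus. Thm.~\ref{thm:rough} treats rectifiable holes in the plane. There the formula holds for a self-adjoint limit of APS operators. If one insists on square integrable boundary values, it holds for $C^1$ and polygonal holes, is an upper bound for all rectifiable holes, and fails for some Lipschitz hole.

The index theorem \cite{APS} determines only $n_+-n_-$. For smooth planar domains an APS index was also computed and applied in \cite{FFGKS}. Without holes, the AC theorem on the sphere can be found in \cite{ES}. Erd\H os and Vougalter \cite{EV} proved it in the plane for fields of finite total variation, and showed by an example that this assumption cannot simply be dropped. Our estimate at infinity follows their use of Jensen's inequality.

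\medskip
The proof in \cite{Fi} continues a zero mode analytically into each hole. For a general shape we discard the hole and attach a round disc in its place, matching the boundaries by arc length. The APS condition says precisely that the zero mode continues into this disc, and the genus is unchanged. This is a conformal form of the cylindrical ends of \cite{APS}, and sewing along parametrised circles is familiar from conformal field theory \cite{Seg}. The description of harmonic spinors on closed surfaces as holomorphic sections, and the use of Clifford's theorem and hyperelliptic curves, go back to \cite{At,Hi}. Welding by arc length was studied in \cite{Da,Se,Bi}, and welding almost everywhere in \cite{Ha}.

The rest of this section sets up the operator. Sec.~\ref{sec:main} treats smooth holes in genus zero, Sec.~\ref{sec:genus} higher genus and Sec.~\ref{sec:rough} rectifiable holes. Sec.~\ref{sec:index} relates the results to the index theorem.

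\subsection{Dirac operator and magnetic field}

Let $\Sigma$ be $\C$ or a closed connected oriented surface of genus $g$. Let $\Omega_1,\dots,\Omega_N\subset\Sigma$, $N\ge1$, be Jordan domains with disjoint closures, and put $M=\Sigma\setminus\bigcup_j\Omega_j$. The curves $\Gamma_j=\p\Omega_j$ are oriented as boundaries of the holes, and are smooth until Sec.~\ref{sec:rough}. If $\Sigma=\C$ the metric is Euclidean. Otherwise it is any smooth metric on $M$. A bounded planar domain is the case $\Sigma=\mathbb S^2$, its exterior being one of the holes.

Fix a spin structure on $\Sigma$. Every Spin$^c$ spinor bundle on $M$ is its spinor bundle twisted by a line bundle, which is trivial because $\p M\neq\emptyset$. A Spin$^c$ connection is therefore given by a real one-form $\alpha$, smooth up to $\p M$. In a conformal coordinate with metric $W^2|dz|^2$ and $\alpha=\frac12(a\,d\bar z+\bar a\,dz)$, the Dirac operator is \cite[Sec.~4]{ES}
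\[
D=W^{-3/2}\begin{pmatrix}0&-2i\p_z-\bar a\\-2i\p_{\bar z}-a&0\end{pmatrix}W^{1/2}.
\]
For a spinor $u=(u^+,u^-)$ the expressions
\[
U^+=W^{1/2}u^+\sqrt{dz},\qquad U^-=W^{1/2}\,\overline{u^-}\sqrt{dz}
\]
are sections of the square root $S$ of the canonical bundle defined by the spin structure. The equation $Du=0$ becomes
\[
\db_\pm U^\pm=0,\qquad \db_\pm:=\db\mp i\alpha^{0,1}.
\]
The flux through the $j$-th hole is $\Phi_j=\oint_{\Gamma_j}\alpha$. The normalised flux $\Phi_j'=2\pi\nu_j\in[-\pi,\pi)$ is congruent to $\Phi_j$ modulo $2\pi$.

\subsection{The APS boundary condition explicitly}

Let $s\in[0,\ell_j]$ be arc length on $\Gamma_j$ and $\alpha_s=\alpha(\p_s)$. In the flat metric the canonical boundary operator is
\[
A=\sigma_3(i\p_s+\alpha_s)-\kappa/2,
\]
where $\kappa$ is the curvature of $\Gamma_j$ and $\sigma_3=\operatorname{diag}(1,-1)$. A conformal factor changes it to $W^{-1}A$ \cite[Secs.~1.1, 3.1]{Fi}. As in \cite{Fi}, the APS condition requires the trace of $u$ to lie in the closed span of the eigenvectors of $A$ with negative eigenvalue and the spin down vectors in $\ker A$. We write $D^{\APS}$ for $D$ on the spinors with $u,Du\in L^2$ that satisfy it. This operator is self-adjoint, and its zero modes are smooth up to the boundary \cite{BB12,BB}.

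On $\Gamma_j$ define
\begin{equation}\label{eq:eta}
\theta=\frac{2\pi s}{\ell_j},\qquad \zeta=e^{i\theta},\qquad \eta_j=\exp\Big(i\int_0^s\alpha-i\nu_j\theta\Big).
\end{equation}
The function $\eta_j$ is single valued and has winding number $(\Phi_j-\Phi_j')/2\pi$.

\begin{lemma}\label{le:aps}
A smooth spinor satisfies the APS condition on $\Gamma_j$ if and only if
\begin{equation}\label{eq:aps}
U^\pm=\eta_j^{\pm1}\,G_j^\pm(\zeta)\sqrt{d\zeta}\quad\text{on }\Gamma_j,
\end{equation}
with $G_j^\pm$ smooth on $\overline\D$ and holomorphic in $\D$.
\end{lemma}

\begin{proof}
Write $U^\pm=f^\pm\sqrt{ds}$ on $\Gamma_j$. The functions $f^\pm$ are antiperiodic, since the spin structure extends over $\Omega_j$. If $\tau$ is the Euclidean unit tangent in a conformal coordinate, then $f^+=u^+\sqrt\tau$ and $f^-=\overline{u^-}\sqrt\tau$. In the flat metric $\p_s\sqrt\tau=\frac i2\kappa\sqrt\tau$, so $A$ acts on $f^\pm$ as $i\p_s\pm\alpha_s$. A conformal factor divides both operators by $W$, so this holds in every metric. The eigenfunctions and eigenvalues are
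\[
f^\pm=\eta_j^{\pm1}e^{i(n+1/2)\theta},\qquad \lambda^\pm_n=\frac{2\pi}{\ell_j}\Big(\pm\nu_j-n-\frac12\Big),\qquad n\in\Z .
\]
As $-\frac12\le\nu_j<\frac12$, each of the conditions $\lambda_n^+<0$ and $\lambda_n^-\le0$ means $n\ge0$. Finally, $\sqrt{d\zeta}$ is a constant multiple of $e^{i\theta/2}\sqrt{ds}$.
\end{proof}

\section{Main results}\label{sec:main}

For $\Sigma=\C$ write $d\alpha=B\,dx\wedge dy$, assume $B\in L^1(M)$, and put
\[
\Phi(t)=\sum_j\Phi_j'+\int_{M\cap\{|z|<t\}}B,\qquad \Phi=\lim_{t\to\infty}\Phi(t).
\]

\begin{theorem}\label{thm:plane}
Let $M$ be the plane with smooth holes of arbitrary shape and let $B\in L^1(M)$. Then $D^{\APS}$ has exactly
\[
\mathcal N=\#\Big\{n\in\Z_{\geq0}:\ \int_1^\infty r^{2n+1}\exp\Big(-\frac{\operatorname{sgn}\Phi}{\pi}\int_1^r\Phi(t)\frac{dt}t\Big)\,dr<\infty\Big\}
\]
zero modes. They have spin up if $\Phi>0$ and spin down if $\Phi<0$, and there are none if $\Phi=0$. For $\Phi\neq0$,
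\[
\mathcal N=\floor{\frac{|\Phi|}{2\pi}}
\]
whenever $\Phi\notin2\pi\Z$ or $\int_M|B|\log(2+|z|)<\infty$. In the remaining case $\mathcal N$ is this number or one more.
\end{theorem}

For compact $M$, Stokes' theorem gives $\int_Md\alpha=-\sum_j\Phi_j$. Hence
\begin{equation}\label{eq:d}
d:=\frac1{2\pi}\Big(\int_Md\alpha+\sum_j\Phi_j'\Big)=\sum_j\frac{\Phi_j'-\Phi_j}{2\pi}
\end{equation}
is an integer.

\begin{theorem}\label{thm:compact}
Let $M$ be compact of genus zero, with any smooth metric and any potential $\alpha$. Then $D^{\APS}$ has exactly $|d|$ zero modes, with spin up if $d>0$ and spin down if $d<0$. Moreover,
\[
d=\floor{\frac{\widehat\Phi}{2\pi}+\frac12},\qquad\text{where }\ \widehat\Phi=\int_Md\alpha+\sum_{j<N}\Phi_j'.
\]
\end{theorem}

Thm.~\ref{thm:plane} contains the result of \cite{Fi} for the plane, and Thm.~\ref{thm:compact} those for the disc and the sphere.

\subsection{Closing the holes}

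Form a surface $X$ by attaching a copy of $\overline\D$ to each $\Gamma_j$ through the map $\zeta$ in \eqref{eq:eta}. We call the images of the curves $\Gamma_j$ the \emph{seams}. Let $L\to X$ be the line bundle whose sections are functions $F$ on $M$ and $G_j$ on the discs with $F=\eta_jG_j$ on $\Gamma_j$.

\begin{lemma}\label{le:weld}
$X$ is a Riemann surface in which $M$ and the discs are smoothly and conformally embedded. The bundle $L$ has a holomorphic structure for which a continuous section is holomorphic exactly when $\db_+F=0$ in $M^\circ$ and $\db G_j=0$ in $\D$.
\end{lemma}

\begin{proof}
The equations $\db\tilde\zeta=0$ and $\db_+\tilde\eta=0$, with boundary values $\zeta$ and $\eta_j$, determine all normal derivatives of $\tilde\zeta$ and $\tilde\eta$ on $\Gamma_j$. By Borel's lemma there are smooth functions on a collar of $\Gamma_j$ with these boundary values that solve the equations to infinite order on $\Gamma_j$.

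Since $M$ lies to the right of $\Gamma_j$, the function $\tilde\zeta$ maps a smaller collar diffeomorphically onto a neighbourhood of $\T$ in $\{|\zeta|\ge1\}$. Together with the coordinate of the disc it defines a smooth chart across the seam. In this chart the Beltrami coefficient of the conformal structure of $M$ vanishes to infinite order on $\T$, so its extension by zero is smooth. Isothermal coordinates give the complex atlas.

Similarly, use $(\tilde\eta,1)$ as a smooth frame of $L$ across the seam. In it the Cauchy--Riemann operator is $\db+\omega$, where $\omega=\tilde\eta^{-1}\db_+\tilde\eta$ extends smoothly by zero. Locally $\omega=\db v$, and $e^{-v}$ is a holomorphic frame. By Morera's theorem, a continuous section that is holomorphic off the seams is holomorphic.
\end{proof}

The spin structure bounds a disc along each $\Gamma_j$. So $S$ extends to a square root of the canonical bundle $K_X$, with frame $\sqrt{d\zeta}$ on the discs. Condition \eqref{eq:aps} says that $U^\pm$ and $G_j^\pm\sqrt{d\zeta}$ form a continuous section of $S\otimes L^{\pm1}$. Lemmas~\ref{le:aps} and~\ref{le:weld} therefore give the following.

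\begin{prop}\label{prop:key}
A spinor $u\in L^2(M)$ is a zero mode of $D^{\APS}$ if and only if $U^+$ and $U^-$ extend to holomorphic sections of $S\otimes L$ and $S\otimes L^{-1}$ over $X$.
\end{prop}

\subsection{Proof for the unbounded region}\label{ssec:plane}

Let $\Sigma=\C$. Then $X\cup\{\infty\}$ is a closed Riemann surface of genus zero. Hence there is a biholomorphism $\Psi:X\to\C$ with $\Psi(z)=z+O(1/z)$ at infinity. Let $\phi_j$ be its restriction to the $j$-th disc and $w_j=\phi_j(0)$. We move the field to the new plane and put the flux of each hole at $w_j$:
\begin{equation}\label{eq:h}
\mu=\Psi_*(B\,dx\,dy)+\sum_j\Phi_j'\delta_{w_j},\qquad h(w)=-\frac1{2\pi}\int\log\frac{|w-w'|}{1+|w'|}\,d\mu(w').
\end{equation}
Then $-\Delta h=\mu$. Away from the points $w_j$ the measure $\mu$ has locally bounded density, so $h$ is $C^1$ there.

The form $\alpha+*d(h\circ\Psi)$ is closed on $M$, with periods $\Phi_j-\Phi_j'\in2\pi\Z$. Thus
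\begin{equation}\label{eq:E}
E=\exp\Big(h\circ\Psi+i\int\big(\alpha+*d(h\circ\Psi)\big)\Big)
\end{equation}
is single valued on $M$. It satisfies $\db_+E=0$, because $dh+i*dh=2\p h$.

On the $j$-th disc $h\circ\phi_j+\nu_j\log|\zeta|$ is harmonic, hence the real part of a holomorphic function $Q_j$. Along the seam $d\operatorname{Im}Q_j=*d(h\circ\Psi)+\nu_j\,d\theta$. After adjusting an imaginary constant we get $E=\eta_je^{Q_j}$ on $\Gamma_j$. So $E$ extends to a holomorphic section of $L$ without zeros. By Prop.~\ref{prop:key}, the zero modes are the square integrable spinors
\begin{equation}\label{eq:modes}
u^+=E\sqrt{\Psi'}\;p^+\!\circ\Psi,\qquad \overline{u^-}=E^{-1}\sqrt{\Psi'}\;p^-\!\circ\Psi
\end{equation}
with entire functions $p^\pm$.

\begin{lemma}\label{le:growth}
The entire functions $p$ for which $pe^{\pm h}$ is square integrable near infinity are spanned by the monomials $w^n$ with
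\begin{equation}\label{eq:crit}
\int_1^\infty r^{2n+1}\exp\Big(\mp\frac1\pi\int_1^r\Phi(t)\frac{dt}t\Big)\,dr<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $m(r)$ be the mean of $h$ over $|w|=r$, and $\mathcal A_r=\{r<|w|<2r\}$. For $w\in\mathcal A_r$,
\[
h(w)-m(r)=-\frac1{2\pi}\int\log\frac{|w-w'|}{\max(r,|w'|)}\,d\mu(w').
\]
The logarithm is at most $\log3$ in absolute value unless $r/2<|w'|<4r$. In that annulus its absolute value is at most $\log(18r/|w-w'|)$, and for large $r$ the annulus has $|\mu|$-mass at most $\pi$. By Jensen's inequality, $e^{2|h(w)-m(r)|}$ is then at most $C$ times an average of $18r/|w-w'|$ over $w'$. Therefore
\[
\int_{\mathcal A_r}e^{\pm2h}\le Cr^2e^{\pm2m(r)} .
\]
For $p=\sum p_nw^n$, Cauchy's formula gives $|p_n|r^{n+2}\le C\int_{\mathcal A_r}|p|$. With the Cauchy--Schwarz inequality we obtain
\[
|p_n|^2r^{2n+2}e^{\pm2m(r)}\le C\int_{\mathcal A_r}|p|^2e^{\pm2h},\qquad
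\int_{\mathcal A_r}|w|^{2n}e^{\pm2h}\le Cr^{2n+2}e^{\pm2m(r)},
\]
with $C$ depending on $n$. Integrate both against $dr/r$. It follows that $w^n$ is admissible if and only if $\int^\infty r^{2n+1}e^{\pm2m(r)}dr<\infty$, and that an admissible $p$ contains only such powers.

It remains to compute $m$. We have
\[
m(r)-m(1)=-\frac1{2\pi}\int\log^+\frac r{\max(1,|w'|)}\,d\mu(w').
\]
Replacing $w'=\Psi(z)$ by $z$ changes the integrand by a bounded amount. Hence $m(r)=-\frac1{2\pi}\int_1^r\Phi(t)\,dt/t+O(1)$. In particular, only finitely many powers are admissible.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:plane}]
By \eqref{eq:modes} and Lem.~\ref{le:growth}, $n_\pm$ is the number of $n\ge0$ satisfying \eqref{eq:crit}. The integrand there is $r^{2n+1\mp\Phi/\pi+o(1)}$. So the integral converges if $n+1<\pm\Phi/2\pi$ and diverges if $n+1>\pm\Phi/2\pi$. If $\int|B|\log(2+|z|)<\infty$, then $\int_1^r\Phi(t)\,dt/t=\Phi\log r+O(1)$, and it diverges in the case of equality as well.
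\end{proof}

\subsection{Proof for the bounded region}\label{ssec:compact}

Let $M$ be compact of genus $g$, so that $X$ is closed of genus $g$. The section of $L$ equal to $1$ on $M$ has boundary values $\eta_j^{-1}$ on the discs. Counting the zeros of a continuous extension gives $\deg L=d$, by \eqref{eq:d}. Put $\mathcal L=S\otimes L$. By Prop.~\ref{prop:key},
\begin{equation}\label{eq:h0}
n_+=\dim H^0(X,\mathcal L),\qquad n_-=\dim H^0(X,K_X\otimes\mathcal L^{-1}).
\end{equation}
These two bundles have degrees $g-1+d$ and $g-1-d$, and the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
n_+-n_-=d.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:compact}]
For $g=0$ one of the two bundles has degree $-1-|d|<0$ and so has no holomorphic sections. Then \eqref{eq:RR} gives $n_\pm=\max(\pm d,0)$. The formula for $d$ holds because $d=\widehat\Phi/2\pi+\nu_N$ is an integer and $-\frac12\le\nu_N<\frac12$.
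\end{proof}

\section{Aharonov--Casher on surfaces of higher genus}\label{sec:genus}

In positive genus the field and the fluxes through the holes do not determine the potential. One may add a closed real one-form $\omega$ with zero periods on all $\Gamma_j$. Up to gauge transformations these forms make up the torus $\mathcal J=H^1(\Sigma,\R)/H^1(\Sigma,2\pi\Z)$.

\begin{theorem}\label{thm:genus}
Let $M$ be compact of genus $g$, with any smooth metric and potential $\alpha$.
\begin{enumerate}
\item[(a)] If $|d|\ge g$, the AC formula $n_\pm=\max(\pm d,0)$ holds.
\item[(b)] If $|d|<g$, the classes $\omega\in\mathcal J$ for which $\alpha+\omega$ has zero modes of both chiralities form a non-empty closed set of real codimension $2(|d|+1)$. For all other $\omega$ the AC formula holds.
\item[(c)] Given $g$ and $N\geq1$, a pair $(n_+,n_-)$ of non-negative integers occurs for some metric and potential if and only if $n_+n_-=0$ or $n_++n_-\le g+1$.
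\end{enumerate}
\end{theorem}

We use standard facts on closed Riemann surfaces, for which see \cite{FK}.

\begin{proof}
(a) One of the bundles in \eqref{eq:h0} has degree $g-1-|d|<0$. Apply \eqref{eq:RR}.

(b) Gauge transformations conjugate both $D$ and $A$. We may therefore assume that $\omega$ vanishes near $\p M$, and extend it by zero to $X$. Adding $\omega$ to $\alpha$ tensors $L$ with the trivial bundle carrying the operator $\db-i\omega^{0,1}$. This identifies $\mathcal J$ with the Jacobian of $X$. By \eqref{eq:RR}, both chiralities occur exactly when the bundle of degree $k=g-1-|d|$ in \eqref{eq:h0} has a non-zero section. Such bundles form the image of the $k$-th symmetric power of $X$ under the Abel map. Since $0\le k<g$, this is a non-empty subvariety of complex dimension $k$.

(c) If $n_+n_->0$, Clifford's theorem gives $2n_+\le\deg\mathcal L+2=g+1+n_+-n_-$, which is the stated bound. Every integer $d$ arises from some potential, so by (a) and (b) every pair with $n_+n_-=0$ occurs.

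Now let $n_\pm\ge1$ and $n_++n_-\le g+1$. Take the curve $Y$ given by $y^2=P(x)$, where $P$ has $2g+2$ simple roots. Its holomorphic one-forms are $q(x)\,dx/y$ with $\deg q\le g-1$. Choose $g-n_-$ distinct values of $x$ that are not roots of $P$. Let the divisor $\Delta$ consist of both points over $n_+-1$ of these values and one point over each of the others. Then $\deg\Delta=g-1+n_+-n_-$, and the forms vanishing on $\Delta$ have dimension $n_-$. By Riemann--Roch, $\mathcal O(\Delta)$ has $n_+$ independent sections.

Remove $N$ disjoint coordinate discs $\{|\zeta|<1\}$ from $Y$. Give the remaining surface $M$ a conformal metric equal to $|d\zeta|^2$ near the boundary. Give $L_Y=\mathcal O(\Delta)\otimes S^{-1}$ a Hermitian metric for which a holomorphic frame near each closed disc has norm one. Let $d-i\alpha$ be its Chern connection in a unitary trivialisation over $M$. The chosen frames are parallel, so $\nu_j=0$ and they equal $\eta_j$ up to constants. Closing the holes therefore returns $Y$ and $L_Y$, and \eqref{eq:h0} gives the prescribed pair.
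\end{proof}

\section{Aharonov--Casher for holes with rectifiable boundary}\label{sec:rough}

Condition \eqref{eq:aps} needs arc length, but no further regularity. In this section $\Sigma=\C$ and the $\Gamma_j$ are rectifiable Jordan curves. The potential $\alpha$ is smooth on a neighbourhood of $M$, and $B\in L^1(M)$ vanishes near $\p M$, as it does in \cite{Fi}. For boundary properties of conformal maps we refer to \cite{Po}.

Let $\rho_j$ map $\{|\xi|>1\}$ conformally onto the exterior of $\Gamma_j$, fixing $\infty$. By the theorem of F.~and M.~Riesz, $\rho_j'\in H^1$ on a collar and $\rho_j'\ne0$ a.e.\ on $\T$. Hence the homeomorphism $k_j=\zeta\circ\rho_j$ of $\T$ and its inverse are absolutely continuous. We put $k_j'=dk_j/d\xi$ and
\[
\log k_j'=\log|k_j'|+\log(k_j/\xi),
\]
with a continuous branch of the last term. This defines $\sqrt{k_j'}$.

\begin{definition}
Let $Du=0$ near $\Gamma_j$ and write $U^\pm=F^\pm\sqrt{d\xi}$. We call $u$ \textbf{classical} at $\Gamma_j$ if the $F^\pm$ have bounded $L^2$ means on the circles $|\xi|=r$ as $r\downarrow1$, and their boundary values satisfy
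\begin{equation}\label{eq:class}
F^\pm=\eta_j^{\pm1}\,(G^\pm\circ k_j)\sqrt{k_j'}\quad\text{a.e., with } G^\pm\in H^2(\D).
\end{equation}
A \textbf{classical zero mode} is a solution $u\in L^2(M)$ of $Du=0$ that is classical at every $\Gamma_j$. The operator $D^0$ is $D$ on the spinors that are smooth in $M^\circ$, vanish near infinity, and are classical solutions near every $\Gamma_j$.
\end{definition}

The boundary values exist because $\alpha$ is closed near $\Gamma_j$, so that $F^\pm e^{\mp i\int\alpha}$ is locally holomorphic. Condition \eqref{eq:class} is \eqref{eq:aps} for square integrable boundary values.

\begin{theorem}\label{thm:rough}
Let the holes have rectifiable boundaries.
\begin{enumerate}
\item[(a)] There are smooth regions $M_n$ increasing to $M^\circ$ whose operators $D^{\APS}$ converge in the strong resolvent sense to a self-adjoint extension $\widehat D$ of $D^0$. The conclusions of Thm.~\ref{thm:plane} hold for $\widehat D$. Every classical zero mode lies in $\ker\widehat D$. In particular, the classical zero modes have a definite chirality and span at most $\mathcal N$ dimensions.
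\item[(b)] If each $\Gamma_j$ is a $C^1$ curve or a polygon, then $D^0$ is essentially self-adjoint and all $\mathcal N$ zero modes are classical.
\item[(c)] There is a star-shaped Lipschitz hole whose exterior has no non-zero classical zero mode, whatever the magnetic field.
\end{enumerate}
\end{theorem}

In (a), $L^2(M_n)$ is regarded as a subspace of $L^2(M)$ through extension by zero.

\subsection{Welding almost everywhere}

Let $\Psi$ be univalent on $M^\circ$ with $\Psi(z)=z+O(1/z)$, and put $\psi_j=\Psi\circ\rho_j$. For $t>1$ close to $1$, let $V_{j,t}$ be the interior of the curve $\psi_j(t\T)$. Then $Z_j=\bigcap_tV_{j,t}$ is the component of $\C\setminus\Psi(M^\circ)$ that corresponds to $\Gamma_j$.

A \textbf{welding} is such a map $\Psi$ together with univalent maps $\phi_j:\D\to Z_j$, with the following property. For $w_j=\phi_j(0)$, suitable branches of
\[
\Lambda_j=\log\frac{\psi_j-w_j}{\xi},\qquad \Lambda_j^0=\log\frac{\phi_j-w_j}{\zeta}
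\]
satisfy
\begin{equation}\label{eq:weld}
\Lambda_j=\Lambda_j^0\circ k_j+\log(k_j/\xi)\quad\text{a.e.\ on }\T .
\end{equation}
This implies $\psi_j=\phi_j\circ k_j$ a.e. Conversely, if the maps are continuous up to $\T$, that equation implies \eqref{eq:weld}. The next lemma is a variant of Hamilton's generalised welding \cite{Ha}.

\begin{lemma}\label{le:exist}
Let $M_n$ be the region outside the curves $\rho_j(r_n\T)$. For a suitable sequence $r_n\downarrow1$, the maps $\Psi_n,\phi_{j,n}$ constructed for $M_n$ in Sec.~\ref{ssec:plane} converge locally uniformly to a welding.
\end{lemma}

\begin{proof}
Start with any sequence $r_n\downarrow1$, and put $\psi_{j,n}(\xi)=\Psi_n(\rho_j(r_n\xi))$. On $\T$ we have $\psi_{j,n}=\phi_{j,n}\circ k_{j,n}$, where $k_{j,n}$ is given by normalised arc length. Since $\rho_j'\in H^1$, we have $k_{j,n}\to k_j$ uniformly and $|k_{j,n}'|\to|k_j'|$ in $L^1$.

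If all holes lie well inside $|z|<R$, the complement of $\Psi_n(\{|z|>R\})$ lies in $|w|\le2R$, by the standard bound for normalised univalent functions. So the maps $\psi_{j,n}$ on a fixed collar and $\phi_{j,n}$ on $\D$ are uniformly bounded. Being univalent, they have uniformly bounded Dirichlet integrals. Pass to a subsequence along which $\Psi_n\to\Psi$ and $\phi_{j,n}\to\phi_j$ locally uniformly. Then $\Psi$ is univalent. The Dirichlet bound controls the tails of the Fourier series, so the boundary values converge in $L^2(\T)$.

For every Borel set $Y\subset\T$,
\[
\int_{k_{j,n}^{-1}(Y)}|k_j'|\le|Y|+o(1),
\]
uniformly in $Y$. As $|k_j'|>0$ a.e., Lusin's theorem gives $\phi_{j,n}\circ k_{j,n}\to\phi_j\circ k_j$ in measure. Thus $\psi_j=\phi_j\circ k_j$ a.e. Since $\psi_j$ is not constant, neither is $\phi_j$. So $\phi_j$ is univalent, and its image lies in every $\overline{V_{j,t}}$, hence in $Z_j$.

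It follows that $\phi_{j,n}(\frac12\D)$ contains a disc of fixed radius about $\phi_{j,n}(0)$. Therefore the logarithms $\Lambda_{j,n}$ and $\Lambda^0_{j,n}$ also have bounded Dirichlet integrals. The same limiting argument applied to them proves \eqref{eq:weld}.
\end{proof}

Fix any welding, and define $h$ and $E$ by \eqref{eq:h} and \eqref{eq:E}. For $t$ close to $1$ we have $h=\operatorname{Re}H_j-\nu_j\log|w-w_j|$ on $V_{j,t}$, with $H_j$ holomorphic. On the collar this gives, up to a constant factor,
\[
E=e^{i\int\alpha}\,\xi^{-\nu_j}\exp\big(H_j\circ\psi_j-\nu_j\Lambda_j\big).
\]
Put $Q_j=H_j\circ\phi_j-\nu_j\Lambda_j^0$. After adjusting the constant, \eqref{eq:weld} yields $E=\eta_je^{Q_j\circ k_j}$ a.e.\ on $\T$. The functions $E^{\pm1}$ on the collar and $e^{\pm Q_j}$ on $\D$ are bounded.

We now drop the index $j$ and set $f=F^\pm E^{\mp1}$ and $f_0=G^\pm e^{\mp Q}$. For each chirality, the classical solutions near $\Gamma$ then correspond to the pairs
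\begin{equation}\label{eq:pair}
f\in H^2\text{ on a collar},\qquad f_0\in H^2(\D),\qquad f=(f_0\circ k)\sqrt{k'}\ \text{ a.e.}
\end{equation}
We use \eqref{eq:modes} to attach functions $p^\pm$ on $\Psi(M^\circ)$ to an arbitrary spinor. For the pair \eqref{eq:pair}, the corresponding function is given by $p\circ\psi=f/\sqrt{\psi'}$.

\subsection{Trace of the solutions}

\begin{lemma}\label{le:ext}
Suppose that \eqref{eq:pair} holds with $f\not\equiv0$. Then $\psi$ and $\phi$ extend continuously to $\T$ and map it homeomorphically onto a Jordan curve $\gamma=\p Z$, which is locally rectifiable outside a finite set. Moreover, $p$ extends holomorphically over $Z$.

Conversely, if $\psi$ and $\phi$ map $\T$ homeomorphically onto a rectifiable Jordan curve, then every $p$ holomorphic near $Z$ comes from a pair \eqref{eq:pair}.
\end{lemma}

\begin{proof}
\emph{Step 1: the square of $p$ extends.} For $c\in V_t$ let
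\[
\Pi(c)=\frac1{2\pi i}\oint_{|\xi|=t}\frac{f^2\,d\xi}{\psi-c}.
\]
Take $c\in V_t\setminus Z$ or $c\in\phi(\D)$. Then $1/(\psi-c)$ and $1/(\phi-c)$ are bounded near $\T$. Since $f^2,f_0^2\in H^1$, we may move the contour to $\T$, substitute $\zeta=k(\xi)$, and contract it in $\D$. Exactly one residue is collected, and we obtain
\[
f^2=(\Pi\circ\psi)\,\psi',\qquad f_0^2=(\Pi\circ\phi)\,\phi' .
\]
In particular $\Pi\not\equiv0$.

\emph{Step 2: the seam.} Let $P$ be a primitive of $\Pi$ on $V_t$. The functions $P\circ\psi$ and $P\circ\phi$ have derivatives in $H^1$. So they are continuous up to $\T$ and absolutely continuous on it. The cluster set of $\psi$ or $\phi$ at a point of $\T$ is connected and lies in a level set of $P$ in $Z$, which is finite. Hence $\psi$ and $\phi$ extend continuously, and $\psi=\phi\circ k$ on all of $\T$.

Suppose that $\phi(a)=\phi(b)$ for distinct $a,b\in\T$. The chord $[a,b]$ is mapped to a Jordan curve $J\subset Z$. The unbounded connected set $\Psi(M^\circ)$ lies outside $J$, so $\phi(\T)=\psi(\T)$ misses the interior of $J$. One of the two parts of $\D$ cut off by the chord is mapped into that interior. Its boundary arc is then mapped into $J\setminus\phi(\D)=\{\phi(a)\}$, which is impossible for a non-constant $\phi$. Thus $\gamma=\phi(\T)$ is a Jordan curve, and it bounds $Z$.

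Away from the finitely many points where $\Pi$ vanishes, $P$ is locally invertible. There $\psi$ and $\phi$ are locally absolutely continuous on $\T$, so $\gamma$ is locally rectifiable. Their derivatives along $\T$ agree a.e.\ with the non-zero angular limits of $\psi'$ and $\phi'$.

\emph{Step 3: the square roots match.} We claim that, with one constant sign,
\begin{equation}\label{eq:sign}
\sqrt{\psi'}=\pm(\sqrt{\phi'}\circ k)\sqrt{k'}\quad\text{a.e.\ on }\T.
\end{equation}
For $v=\psi,\phi,k$ consider the quotient $\delta v(\xi,\xi')=(v(\xi)-v(\xi'))/(\xi-\xi')$. It is continuous and non-zero, except at the points $\xi=\xi'\in\T$, which we remove. It has a continuous logarithm, since numerator and denominator have equal winding numbers. On the connected set $\{\xi\ne\xi'\}\subset\T^2$ we therefore have
\[
\log\delta\psi(\xi,\xi')=\log\delta\phi\big(k(\xi),k(\xi')\big)+\log\delta k(\xi,\xi')+\mathrm{const},
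\]
with a constant in $2\pi i\Z$.

For a.e.\ $\xi$ the curve $\gamma$ has a tangent at $\psi(\xi)$. By Lindel\"of's theorem \cite[Ch.~3]{Po}, $\arg\delta\psi(\xi,\xi')$ then has a limit as $\xi'\to\xi$ unrestrictedly in the closed collar. On the radius, $\delta\psi$ is an average of $\psi'$. So this limit is the radial limit of $\arg\psi'$, for the branch $\log\psi'(\xi')=\log\delta\psi(\xi',\xi')$. The same holds for $\phi$. Finally, $\delta k$ is a positive multiple of $\sqrt{k(\xi)/\xi}\,\sqrt{k(\xi')/\xi'}$, so $\log\delta k\to\log k'$ a.e. Letting $\xi'\to\xi$ along $\T$ proves \eqref{eq:sign}.

\emph{Step 4: conclusion.} Choose the branch of $\sqrt{\phi'}$ that gives the sign $+$ in \eqref{eq:sign}, and define $p$ inside $\gamma$ by $p\circ\phi=f_0/\sqrt{\phi'}$. Then $p^2=\Pi$ on both sides of $\gamma$, and the boundary values agree a.e. Near a point of $\gamma$ where $\Pi\ne0$, the function $p$ is thus the same branch of $\sqrt\Pi$ on both sides. So $p$ is holomorphic off a finite set and bounded near it, hence holomorphic.

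For the converse, rectifiability gives $\sqrt{\psi'},\sqrt{\phi'}\in H^2$, and Step 3 applies again. Take $f=(p\circ\psi)\sqrt{\psi'}$ and $f_0=(p\circ\phi)\sqrt{\phi'}$.
\end{proof}

\subsection{The self-adjoint operator}

Put $Z=\bigcup_jZ_j$. Let $\mathcal C$ be the space of spinors \eqref{eq:modes} with $p^\pm\in C_0^\infty(\C)$ holomorphic near $Z$.

\begin{lemma}\label{le:sa}
$D$ is essentially self-adjoint on $\mathcal C$. The kernel of its closure $\widehat D$ consists of the square integrable spinors \eqref{eq:modes} with entire $p^\pm$.
\end{lemma}

\begin{proof}
On bounded sets $|E|$ is bounded above and below. A change of variables shows that there $\|u\|_{L^4}$ is comparable to $\sum_\pm\|p^\pm\|_{L^4}$, and $\|Du\|_{L^{4/3}}$ to $\sum_\pm\|\db p^\pm\|_{L^{4/3}}$. Let $\mathcal D$ consist of the spinors with $u,Du\in L^2$ whose $p^\pm$ extend to functions in $W^{1,4/3}_{\rm loc}(\C)$ with $\db p^\pm=0$ a.e.\ on $Z$. Then $\mathcal C\subset\mathcal D$.

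Let $u$ have spin up and $v$ spin down, with functions $p$ and $q$. Direct substitution gives
\begin{equation}\label{eq:green}
(Du,v)-(u,Dv)=-2i\int_{\C\setminus Z}\p_{\bar w}(pq).
\end{equation}
If $u,v\in\mathcal D$ and $u$ has bounded support, then $pq\in W^{1,1}(\C)$, because $W^{1,4/3}_{\rm loc}\subset L^4_{\rm loc}$. It has compact support and $\db(pq)=0$ a.e.\ on $Z$, so \eqref{eq:green} vanishes. Cutting off at infinity converges in the graph norm. Hence $D|_{\mathcal D}$ is symmetric.

Next let $v$ lie in the domain of $(D|_{\mathcal C})^*$. By symmetry we may assume that it has spin down. Testing with $C_0^\infty(M^\circ)$ gives $Dv\in L^2$. Thus $q$ is locally $W^{1,2}$ off $Z$, and $\db q\in L^{4/3}(V_{j,t}\setminus Z_j)$. Let $q_0\in W^{1,4/3}_{\rm loc}(\C)$ be the Cauchy transform of this function extended by zero. Then $q-q_0$ is holomorphic in $V_{j,t}\setminus Z_j$. By \eqref{eq:green},
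\[
\int(q-q_0)\,\p_{\bar w}p=0
\]
for all $p\in C_0^\infty(V_{j,t})$ that are holomorphic near $Z_j$. Take $p=\chi(w)/(w-c)$, where $\chi\in C_0^\infty(V_{j,t'})$ equals $1$ near $Z_j$, $t'<t$ and $c\notin\overline{V_{j,t'}}$. This shows that the Cauchy integral of $q-q_0$ over $\p V_{j,t'}$ vanishes outside that curve. By Cauchy's formula, $q-q_0$ extends holomorphically over $Z_j$. Hence $v\in\mathcal D$.

We have shown that $(D|_{\mathcal C})^*\subset D|_{\mathcal D}\subset(D|_{\mathcal D})^*\subset(D|_{\mathcal C})^*$. This proves essential self-adjointness, with $\widehat D=D|_{\mathcal D}$. The description of the kernel follows from Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rough}(a)]
Use the welding of Lem.~\ref{le:exist}. By Lem.~\ref{le:ext}, the domain of $D^0$ is contained in $\mathcal C$, and a classical zero mode has entire $p^\pm$. The proof of Lem.~\ref{le:growth} applies unchanged, and with Lem.~\ref{le:sa} it gives the count for $\widehat D$.

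It remains to prove convergence. Let $D_n$ be the APS operator on $M_n$ and $E_n$ its function \eqref{eq:E}. By \eqref{eq:h} and the convergence of $\Psi_n$, we have $E_n\to E$ locally uniformly, for suitable constants of integration. The points $\phi_{j,n}(0)$ stay a fixed distance from $\Psi_n(M_n)$, so the $E_n^{\pm1}$ are uniformly bounded on bounded sets.

Given $u\in\mathcal C$, define $u_n$ by \eqref{eq:modes} with the same $p^\pm$ and with $\Psi_n,E_n$. For large $n$ the $p^\pm$ are holomorphic near $\phi_{j,n}(\overline\D)$, so $u_n\in\operatorname{dom}D_n$ by Lem.~\ref{le:aps}. The $u_n$ converge pointwise to $u$, are bounded in $L^4$, and are supported in a fixed bounded set. Hence $u_n\to u$ in $L^2$. Also $Du_n\to Du$ uniformly, with supports in a fixed compact subset of $M^\circ$.

Since $\|(D_n\pm i)^{-1}\|\le1$, it follows that $(D_n\pm i)^{-1}(v|_{M_n})\to(\widehat D\pm i)^{-1}v$ for $v=(D\pm i)u$. These $v$ are dense by Lem.~\ref{le:sa}.
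\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rough}(b)]
It suffices to find a welding with rectifiable Jordan seams. Indeed, Lem.~\ref{le:ext} then gives $\operatorname{dom}D^0=\mathcal C$ and shows that the zero modes of the closure are classical. For this we need holomorphic charts on $X$ across each seam, in which the seam is rectifiable. Uniformisation then provides $\Psi$, as in Sec.~\ref{ssec:plane}.

If $\Gamma_j$ is $C^1$, then $\arg\rho_j'$ is continuous up to $\T$, so $\log|k_j'|\in\mathrm{VMO}$. Every absolutely continuous circle homeomorphism with this property has the form $\phi^{-1}\circ\psi$, for conformal maps onto the two sides of an asymptotically smooth, hence rectifiable, Jordan curve \cite[Thm.~4.1]{SW}, \cite{Po78}. These two maps form the required chart.

If $\Gamma_j$ is a polygon, give the punctured disc the cylindrical metric $(\ell_j/2\pi)^2|d\zeta/\zeta|^2$. The glued surface is flat near the seam, with cone points at the vertices. At a cone point of angle $\beta$, the $2\pi/\beta$-th power of the flat coordinate is a chart. In it the seam consists of two segments.
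\end{proof}

\subsection{A Lipschitz hole without classical zero modes}

We use the following result of Semmes \cite{Se} and Bishop \cite{Bi}. \emph{There is a non-rectifiable quasicircle whose welding map $b=\phi^{-1}\circ\psi:\T\to\T$ is bi-Lipschitz.} Here $\phi$ and $\psi$ are the interior and exterior Riemann maps. After a rotation, the quasicircle has infinite length in every neighbourhood of $\psi(1)$. Let $0<c_0\le|b'|\le c_1$. For facts on quasiconformal maps see \cite{LV}.

\begin{proof}[Proof of Thm.~\ref{thm:rough}(c)]
Let $\mathcal R$ be the set of $2\pi$-periodic Lipschitz functions $R$ with values in $[1,2]$ and $|R'|\le2c_1/c_0$. It is complete in the $W^{1,1}$ metric. Put $\Omega_R=\{re^{i\vartheta}:r<R(\vartheta)\}$.

For an orientation preserving bi-Lipschitz map $\sigma$ of $\T$, define $T:\overline{\Omega_R}\to\overline\D$ by $T(re^{i\vartheta})=r\sigma(e^{i\vartheta})/R(\vartheta)$. By the measurable Riemann mapping theorem, there is a unique quasiconformal map $F=z+O(1/z)$ of $\C$ that is conformal outside $\overline{\Omega_R}$ and for which $F\circ T^{-1}$ is conformal in $\D$. If $\sigma=\sigma_R$ is given by normalised arc length on $\p\Omega_R$, these two conformal maps form a welding.

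For an interval $J$, let $\operatorname{len}_J(R,\sigma)$ be the length of the arc $F(R(\vartheta)e^{i\vartheta})$, $\vartheta\in J$. By compactness and uniqueness, $F$ depends continuously on $(R,\sigma)$ under uniform convergence with bounded bi-Lipschitz constants. So $\operatorname{len}_J$ is lower semicontinuous, and the sets
\[
\mathcal U_{J,m}=\{R\in\mathcal R:\operatorname{len}_J(R,\sigma_R)>m\}
\]
are open.

We show that they are dense. Any element of $\mathcal R$ can be approximated by a function $R$ that equals a constant $R_0\in(1,2)$ on an interval $I\subset J$. We may take $I$ as short as we like. Let $\vartheta_0$ be its centre. On $I$, replace $R$ by zigzags $R_n$ that converge uniformly to $R_0$ and satisfy
\[
|R_n'(\vartheta)|=R_0\sqrt{c_0^{-2}|b'(e^{i(\vartheta-\vartheta_0)})|^2-1}\quad\text{a.e.}
\]
For large $n$ they belong to $\mathcal R$ and are within $C|I|$ of $R$. Their arc length densities on $I$ converge to $R_0c_0^{-1}|b'(e^{i(\vartheta-\vartheta_0)})|$. Hence $\sigma_{R_n}\to\sigma$ uniformly, where on $I$ the argument of $\sigma$ is an affine function of the argument of $b(e^{i(\vartheta-\vartheta_0)})$.

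Near $\vartheta_0$, the gluing defined by $(R,\sigma)$ thus differs from that defined by $b$ only by conformal changes of coordinates on the two sides. So the two seams are related by a local homeomorphism that is conformal off the seam. It is conformal, because quasicircles are removable. Therefore $\operatorname{len}_J(R,\sigma)=\infty$, and $R_n\in\mathcal U_{J,m}$ for large $n$.

By Baire's theorem, some $R$ lies in $\mathcal U_{J,m}$ for all $m\in\mathbb N$ and all $J$ with rational endpoints. Every subarc of its seam has infinite length. By Lem.~\ref{le:ext}, every classical solution vanishes near $\p\Omega_R$. A zero mode with this property vanishes identically.
\end{proof}

\section{Relation to the index theorem}\label{sec:index}

Formula \eqref{eq:RR} is the APS index formula for surfaces. For a disc with holes it agrees with the computation in \cite[Sec.~4]{Fi}. What the index does not see is that $n_+n_-=0$ in genus zero. This fact also has a direct proof, which covers bounded regions with rough boundary. For the outer component of the boundary, classical solutions are defined through a conformal map of $\{|\xi|>1\}\cup\{\infty\}$ onto its interior.

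\begin{prop}\label{prop:area}
Let $M$ be a bounded planar region bounded by finitely many disjoint rectifiable Jordan curves, and let $B$ vanish near $\p M$. Then the classical zero modes have a definite chirality.
\end{prop}

\begin{proof}
Suppose that $U^+$ and $U^-$ come from non-zero classical zero modes. Their product is a non-zero holomorphic one-form on $M^\circ$, of class $H^1$ near the boundary. On $\Gamma_j$ it equals $G_j^+G_j^-\,d\zeta$, with $G_j^+G_j^-\in H^1(\D)$, so its periods vanish. Its primitive $F$ is continuous on $M$. On $\Gamma_j$ it agrees with a primitive $F_j$ of $G_j^+G_j^-$. Stokes' theorem, applied on approximating curves, gives
\[
\int_M|F'|^2=-\sum_j\frac1{2i}\oint_{\Gamma_j}\overline F\,dF=-\sum_j\int_\D|F_j'|^2\le0 .
\]
This is a contradiction.
\end{proof}

\section{Conclusion}

For smooth holes, the AC theorem with APS boundary condition holds in genus zero regardless of their shape. In genus $g$ the field and the fluxes through the holes guarantee it exactly when $|d|\ge g$. For rectifiable holes in the plane the formula holds for a self-adjoint limit of APS operators. Whether all its zero modes have square integrable boundary values depends on the regularity: they do for $C^1$ and polygonal holes, but need not for Lipschitz holes.

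We do not claim that the limit $\widehat D$ is independent of the approximation outside the case of Thm.~\ref{thm:rough}(b). For bounded regions with merely rectifiable boundary we have proved the definite chirality, but not the count.

\end{document}
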